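\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the denominators of the Hyodo--Kato isomorphism}
\author{Claude}
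\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the denominators of the Hyodo--Kato isomorphism in degree $i$ are bounded by those of the polylogarithm series $\sum \pi^n/n^i$, and that this bound is attained for every prime and every ramification index. The same holds for all Frobenius twists. In particular, over the Witt vectors the isomorphism fails to be integral in every dimension greater than $p$, which answers two questions of Binda and Saito.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p>0$, uniformizer $\pi$ and absolute ramification index $e$. Put $W=W(k)$ and $L=W[1/p]$. Let $S$ be the $p$-completed divided power envelope of the surjection $W[t]\to \cO_K$, $t\mapsto \pi$, with the log structure $1\mapsto t$ and the Frobenius lift $\varphi(t)=t^p$. We write $\ev_0,\ev_\pi\colon S\to\cO_K$ for the evaluations at $t=0$ and $t=\pi$.

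For a proper semistable scheme $X$ over $\cO_K$, denote by $\RG(X/S)$ the log crystalline cohomology of $X\otimes\cO_K/p$ over $S$. Its fiber at $t=0$ is the Hyodo--Kato complex $\RG_{\HK}(X)$ over $W$. Its fiber at $t=\pi$ is the log de Rham complex $\RG_{\dR}(X)$. By a theorem of Hyodo and Kato (\cite[\S 5]{hk}, \cite[\S 4.4]{ts}), the projection $H^i(X/S)[1/p]\to H^i_{\HK}(X)[1/p]$ has a unique Frobenius-equivariant section $s$. This section intertwines the monodromy operator $N$ with the Gauss--Manin derivation $\nabla_{t\partial_t}$, and it induces an isomorphism
\begin{equation}\label{section}
H^i_{\HK}(X)\otimes_W S[1/p]\iso H^i(X/S)[1/p].
\end{equation}
For $m\ge 0$ we consider the Frobenius twists
\begin{align*}
\RG_{\HK,m}(X)&=\RG(X/S)\otimes^L_{S,\,\ev_0\varphi^m}\cO_K=\RG_{\HK}(X)\otimes_{W,\varphi^m}\cO_K,\\
\RG_{\dR,m}(X)&=\RG(X/S)\otimes^L_{S,\,\ev_\pi\varphi^m}\cO_K .
\end{align*}
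The base change of (\ref{section}) along $\ev_\pi\varphi^m$ is an isomorphism
$$\rho_m\colon H^i_{\HK,m}(X)[1/p]\iso H^i_{\dR,m}(X)[1/p].$$
The map $\rho_0$ is the Hyodo--Kato isomorphism, and Frobenius identifies $\rho_m$ with $\rho_0\circ\varphi^m$. On each side the image of the integral cohomology is a lattice. We call a map between the two sides \emph{integral} if it sends one lattice into the other. Set
$$\delta_m(h)=\max\Bigl(0,\ \max_{n\ge 1}\,(ehn-p^{m+n})\Bigr).$$
Thus $\pi^{\delta_m(h)}$ is the common denominator of the terms of the series $\Li_h(x)=\sum x^\ell/\ell^h$ at $x=\pi^{p^m}$. Our main theorem determines how far $\rho_m$ is from identifying the lattices.

\begin{Th}\label{main}
Let $m\ge 0$.
\begin{itemize}
\item[(i)] Let $X$ be a proper semistable scheme over $\cO_K$ of relative dimension $d$, and let $h=\min(i,d)$. Then $\pi^{\delta_m(h)}\rho_m$ and $\pi^{\delta_m(h)}\rho_m^{-1}$ are integral in degree $i$.
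\item[(ii)] For all $1\le i\le d$ there is a projective strictly semistable scheme over $\cO_K$ of relative dimension $d$ for which $\delta_m(i)$ is the smallest nonnegative exponent with this property.
\end{itemize}
In particular, $\rho_m$ identifies the two lattices in all degrees, for all $X$ of relative dimension $d$, if and only if $ed\le p^{m+1}$.
\end{Th}

For smooth $X$ the dimension plays no role in the question of integrality. Berthelot and Ogus (\cite{bo}) give an integral comparison when $e\le p-1$, and Abhinandan and Youcis (\cite{ay}) give a twisted one when $e\le (p-1)p^m$. For semistable $X$, Binda and Saito (\cite{bs}) state that for $e\le p^m$ there is a natural equivalence of $E_\infty$-algebras $\RG_{\HK,m}(X)\simeq \RG_{\dR,m}(X)$.\footnote{There is also a version of \cite{bs} in which the size of the twist depends on the dimension as well as on $e$. The statement and the questions that we quote are those of the version with the condition $e\le p^m$. We use no result of \cite{bs}.} They ask whether their equivalence induces $\rho_m$. They also ask whether, for $e=1$, it is compatible with the $B_{\mathrm{st}}$- and $B_{\dR}$-comparison isomorphisms. That compatibility holds for $\rho_0$ (\cite[Remark 9.6]{ck}) and determines the map. Theorem \ref{main} answers both questions in the negative: when $ed>p^{m+1}$, for instance when $e=1$, $m=0$ and $d>p$, there is in general no integral isomorphism that induces $\rho_m$. The theorem also gives the exact twist that is needed in each dimension.

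We prove two complements. If $ed<p^{m+1}$, then $\rho_m$ comes from a quasi-isomorphism of integral complexes, so the torsion subgroups agree as well (Theorem \ref{complexes}). On the other hand, for no $m$ is there an equivalence that is both multiplicative and functorial on log smooth schemes of Cartier type (Theorem \ref{nomult}). So the statement of \cite{bs} quoted above cannot hold in the generality asserted there. We do not know whether the groups $H^i_{\HK}(X)$ and $H^i_{\dR}(X)$ are always abstractly isomorphic when $e=1$.

Let us outline the proof of Theorem \ref{main}. Part (i) is a quantitative form of Dwork's trick, applied to Breuil--Kisin cohomology in the way Kisin applies it to free modules (\cite[Lemma 1.2.6]{ki}). Working with complexes lets us avoid any loss from torsion. Most of the work goes into part (ii). If $X$ is the fiber at $t=\pi$ of a semistable family over $W[[t]]$, then $\rho_0$ is the regularized parallel transport of the Gauss--Manin connection from $t=0$ to $t=\pi$. We use the family
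\begin{equation}\label{family}
f_0(x_0)f_1(x_1)\cdots f_d(x_d)=t,
\end{equation}
where the $f_i$ are rational functions of degree four. This is a multiplicative convolution in the sense of Katz (\cite{kz}), so the Mellin transform turns its periods into products of one-variable expressions. We choose the $f_i$ so that each of $f_1,\dots,f_d$ contributes exactly one factor $1/q$ to the coefficient of $t^q$ in a certain period, for every power $q$ of $p$.

Denominators of this kind are familiar from Dwork's theory of logarithmic growth (\cite{dw}) and from the periods of Calabi--Yau threefolds (\cite{ksv}). The point of (\ref{family}) is that it has a semistable model at every prime and that the leading coefficient can be made a unit with respect to the geometric lattices.

\section{The Gauss--Manin connection of a convolution}\label{conv}

In this section $d\ge1$ is fixed, and we replace $k$ by a finite extension whenever it is convenient. Choose $z_1,\dots,z_4\in W$ that are distinct modulo $p$. On the line $\bP^1_W$ with coordinate $x$ put
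$$\omega=\dlog\frac{x-z_3}{x-z_4},\qquad \eta=\dlog\frac{x-z_1}{x-z_2},\qquad r(\xi)=\res_{z_1}\xi-\res_{z_2}\xi ,$$
where $\xi$ is any rational $1$-form. We call a rational function $f$ \emph{admissible} if
$$\frac1f=c_0+\sum_{a=1}^4\frac{c_a}{x-z_a},\qquad c_0,\dots,c_4\in W^\times,$$
and the poles of $f$ are four elements of $W$ that are distinct modulo $p$. Let $B_f$ be the set of the eight zeros and poles of $f$. The morphism $f\colon\bP^1_W\to\bP^1_W$ is finite, and it is \'etale along $B_f$.

Any $c_1,\dots,c_4\in W^\times$ occur for some admissible $f$. Indeed, the reduction of $\sum c_a/(x-z_a)$ has simple poles, hence is separable, and it suffices that $-c_0$ is not one of its critical values. Set
$$\alpha(f)=r(\omega/f),\qquad
\beta(f)=\frac{c_3}{z_1-z_3}-\frac{c_3}{z_2-z_3}-\frac{c_4}{z_1-z_4}+\frac{c_4}{z_2-z_4}.$$
Here $\alpha$ is a linear form in $c_1,c_2$ and $\beta$ is a linear form in $c_3,c_4$, both with unit coefficients. So we can fix admissible functions $f_0,\dots,f_d$ with
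\begin{equation}\label{choice}
\alpha(f_0)\in W^\times,\qquad \alpha(f_i)=0\ \text{ and }\ \beta(f_i)\in W^\times\ \text{ for }1\le i\le d .
\end{equation}
Let $U=\prod_{i=0}^d(\bP^1_W\setminus B_{f_i})$, and let $t=\prod f_i(x_i)\in\cO(U)^\times$.

We compactify $U$ using the permutohedral variety. This is the toric scheme $T$ over $W$ whose fan is cut out in $\mathbb R^{d+1}\supset\bZ^{d+1}$ by the hyperplanes
$$v_a+v_{a+1}+\dots+v_b=0,\qquad 0\le a\le b\le d .$$
These linear forms are the positive roots of type $A_{d+1}$, and $\bZ^{d+1}$ is the coweight lattice. The maximal cones are the Weyl chambers, and one of them is the positive orthant. Hence $T$ is smooth and projective, and every root takes only the values $0,\pm1$ on the primitive generators of the rays. The fan refines that of $(\bP^1)^{d+1}$. Define $Y$ as the pullback of $T\to(\bP^1_W)^{d+1}$ along
$$f_0\times\dots\times f_d\colon C\to(\bP^1_W)^{d+1},\qquad C=(\bP^1_W)^{d+1}.$$

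\begin{lm}\label{geometry}
{\normalfont (i)} The scheme $Y$ is smooth and projective over $W$, and $D=Y\setminus U$ is a relative strict normal crossings divisor. The sheaf $\Omega^1_Y(\log D)$ is the pullback of $\Omega^1_C(\log (C\setminus U))$. Every closed stratum $Z$ of $D$ satisfies $\RG(Z,\cO)=W$.

{\normalfont (ii)} The function $t$ extends to a morphism $Y\to\bP^1_W$. Its fiber $Y_0$ over $t=0$ is a reduced sum of components of $D$.

{\normalfont (iii)} The map $Y\to C$ is an isomorphism near $\{z_1,\dots,z_4\}^{d+1}$. On every component of $D$ not contained in $Y_0$, some coordinate $x_i$ is equal to a pole of $f_i$.
\end{lm}

\begin{proof}
Take a closed point of $C$, and let $J$ be the set of those $i$ for which its $i$-th coordinate does not lie on $B_{f_i}$. The preimage of $(\bP^1)^{J^c}\times\bG_m^J$ in $T$ is $T'\times\bG_m^J$ for a smooth toric scheme $T'$. Since $f_i$ is \'etale along $B_{f_i}$, over a neighborhood of our point $Y$ is \'etale over $T'\times\prod_{i\in J}(\bP^1\setminus B_{f_i})$, and $D$ is the preimage of the toric boundary of $T'$. This gives the first two sentences of (i).

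Each open stratum is the product of a split torus and some of the curves $\bP^1\setminus B_{f_i}$. So the special fiber of a closed stratum is a smooth projective rational variety. Its structure sheaf has no higher cohomology (\cite{cr}), which completes (i).

A component of $D$ corresponds to a primitive ray generator $v$, and $f_i(x_i)$ has order $v_i$ along it. So $t$ has order $\sum v_i$. The form $\sum v_i$ is a root. It therefore does not change sign on any cone, and its values on the generators are $0,\pm1$. This proves (ii). The first claim of (iii) holds because the positive orthant is a cone of the fan. The second holds because $v\neq0$ and $\sum v_i\le0$ force $v_i<0$ for some $i$.
\end{proof}

By (ii), near any point of $Y_0$ there are \'etale coordinates adapted to $D$ in which $t=y_1\cdots y_r$. Since $Y$ is proper, its base change to $W[[t]]$ is log smooth, both for the divisor $Y_0$ and for $D$. Consider the top forms
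$$\Omega=\omega(x_0)\wedge\dots\wedge\omega(x_d),\qquad \Theta=\eta(x_0)\wedge\dots\wedge\eta(x_d).$$
As sections of $\Omega^1_{\bP^1}(\log B_{f_i})$, the forms $\omega$ and $\eta$ vanish at the poles of $f_i$. By Lemma \ref{geometry}, both $\Omega$ and $\Theta$ are therefore sections of $\Omega^{d+1}_Y(\log Y_0)$.

We use $\Theta$ to define a functional. By Lemma \ref{geometry}(i) and the Mayer--Vietoris resolution, $\RG(Y_0,\cO)$ is the cochain complex over $W$ of the dual complex of $Y_0$. Order the components of $Y_0$. The $d$-simplices are the $W$-points $P$ at which $d+1$ components meet. The chain $\sum_P\res_P(\Theta)[P]$ has coefficients $0,\pm1$, and it is a cycle by the residue theorem on the one-dimensional strata of $Y_0$. Evaluation on this cycle is a $W$-linear map
$$\gamma\colon H^d(Y_0,\cO)\to W .$$

Let $\cH$ be the $d$-th relative log de Rham cohomology of $(Y,D)$ over $L[[t]]$, and let $\theta=\nabla_{t\partial_t}$. We recall the following facts (\cite{st}, \cite[\S 5]{sz}). The module $\cH$ is free, and $H_0=\cH/t$ is the $d$-th cohomology of the restriction of the relative log de Rham complex to $Y_{0,L}$. The endomorphism $N$ of $H_0$ induced by $\theta$ is nilpotent. Finally, $\cH[1/t]$ is the de Rham cohomology of the fiber of $U$ over $L((t))$.

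Since $N$ is nilpotent, there is a unique isomorphism
$$\sigma\colon\cH\iso H_0[[t]],\qquad \sigma\circ\theta=(t\partial_t+N)\circ\sigma,$$
that is the identity modulo $t$. We regard $\gamma$ as a functional on $H_0$ through the projection $H_0\to H^d(Y_{0,L},\cO)$. For a top form $\Xi$ on $U_L$, let $[\Xi]\in\cH[1/t]$ be the class of the relative form $\xi$ determined by $\Xi=\dlog t\wedge\xi$. The period that we study is
$$F(t)=\gamma(\sigma[\Omega])=\sum_{\ell\ge0}F_\ell\,t^\ell\in L[[t]].$$
It turns out to have the same worst denominators as $\Li_d(t)$.

\begin{Th}\label{period}
Let $q=p^n$, $n\ge0$. Then $q^dF_\ell\in W$ for all $\ell<pq$, and $q^dF_q\in W^\times$.
\end{Th}

\begin{proof}
We first evaluate $\gamma$ on products of logarithmic forms. Below, the symbol $\pm$ denotes a sign that depends only on $d$.

\begin{lm}\label{monodromy}
Let $\xi_i\in H^0(\bP^1_L,\Omega^1(\log B_{f_i}))$ for $0\le i\le d$. Put $\Xi=\xi_0(x_0)\wedge\dots\wedge\xi_d(x_d)$, and let $v$ be the image of $[\Xi]\in\cH$ in $H_0$. Then $\gamma(N^jv)=0$ for $j\ne d$, and $\gamma(N^dv)=\pm\prod_i r(\xi_i)$.
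\end{lm}

\begin{proof}
We use Steenbrink's double complex, in the version that allows a horizontal divisor (\cite[\S 5]{sz}):
$$A^{a,b}=\Omega^{a+b+1}_{Y_L}(\log D)/\mathcal W_b,\qquad a,b\ge0 .$$
Here $\mathcal W_b$ is generated by the forms with poles along at most $b$ components of $Y_0$. Multiplication by $\dlog t$ makes $A^{a,\bullet}$ a resolution of the sheaf of relative log $a$-forms on $Y_{0,L}$. Up to sign, $N$ is induced by the projections $A^{a,b}\to A^{a-1,b+1}$. Residues identify $A^{0,\bullet}$ with the Mayer--Vietoris resolution of $\cO_{Y_{0,L}}$, and the map $H_0\to H^d(Y_{0,L},\cO)$ is induced by the quotient map $A^{\bullet,\bullet}\to A^{0,\bullet}$.

The class $N^jv$ is thus represented, up to sign, by the image of $\Xi$ in $A^{d-j,j}$. It is zero for $j>d$, and it dies in $A^{0,\bullet}$ for $j<d$. For $j=d$ it gives the cochain $P\mapsto\res_P\Xi$. Hence
$$\gamma(N^dv)=\pm\sum_P\res_P\Xi\cdot\res_P\Theta .$$
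Only points over $\{z_1,z_2\}^{d+1}$ contribute. There $Y\to C$ is an isomorphism, so the sum is $\prod_i\sum_{z}\res_z\xi_i\cdot\res_z\eta=\prod_i r(\xi_i)$.
\end{proof}

Next we reduce poles in one variable. Let $f$ be admissible, let $\eps$ be a formal variable, and put $\nabla_\eps=\mathrm d+\eps\dlog f$. Let $V_\ell$ be the $W$-module of $1$-forms on $\bP^1_W$ that have poles of order at most $\ell+1$ at the $z_a$, at most simple poles at the poles of $f$, and no other poles. By partial fractions, $V_\ell$ is the direct sum of $V_0$ and the free module on the forms
$$\tau_{a,j}=(x-z_a)^{-j-1}\mathrm dx,\qquad 1\le a\le4,\quad 1\le j\le\ell .$$
We have
$$\nabla_\eps(x-z_a)^{-j}=(\eps-j)\tau_{a,j}+\eps\kappa_{a,j},\qquad
\kappa_{a,j}=(x-z_a)^{-j}\dlog f-\tau_{a,j}\in V_{j-1}.$$
Define a $W$-linear map $R\colon\bigcup V_\ell\to V_0\otimes_W L[[\eps]]$ recursively: it is the identity on $V_0$, and
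$$R(\tau_{a,j})=\frac{\eps}{j-\eps}\,R(\kappa_{a,j}).$$
Then $\xi-R(\xi)$ is $\nabla_\eps$-exact for every $\xi$. Put $G_{f,\ell}=r(R(f^{-\ell}\omega))\in L[[\eps]]$.

\begin{lm}\label{onevar}
Let $q=p^n$ and $\eps'=\eps/q$. Then $G_{f,\ell}\in W[[\eps']]$ for $\ell<pq$, and
$$G_{f,q}\equiv\alpha(f)^q+\beta(f)^q\,\frac{\eps'}{1-\eps'}\pmod{pW[[\eps']]}.$$
\end{lm}

\begin{proof}
The series $\eps/(j-\eps)=\sum_{\nu\ge1}(q/j)^\nu\eps'^\nu$ lies in $W[[\eps']]$ for $j<pq$. This gives the first claim. For $j<q$ the series is divisible by $p$. Since $r(\tau_{a,j})=0$, it follows that $rR\equiv r$ modulo $p$ on $V_{q-1}$.

The form $\omega$ is regular at $z_1,z_2$ and has residues $1,-1$ at $z_3,z_4$. So $f^{-q}\omega-c_3^q\tau_{3,q}+c_4^q\tau_{4,q}\in V_{q-1}$, and
$$G_{f,q}\equiv r(f^{-q}\omega)+\frac{\eps'}{1-\eps'}\bigl(c_3^q\,r(\kappa_{3,q})-c_4^q\,r(\kappa_{4,q})\bigr).$$
For $a=3,4$ we have $r(\kappa_{a,q})=(z_1-z_a)^{-q}-(z_2-z_a)^{-q}$. Hence the last bracket is congruent to $\beta(f)^q$. Modulo $p$ the form $\omega$ is fixed by the Cartier operator, so the $n$-th iterate of that operator takes $f^{-q}\omega$ to $f^{-1}\omega$. The Cartier operator replaces each residue by its $p$-th root. Therefore $r(f^{-q}\omega)\equiv\alpha(f)^q$.
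\end{proof}

Now we combine the two lemmas. For $y\in\cH[1/t]$ let $\ct(y)\in H_0$ be the constant term of the Laurent series $\sigma(y)$. Then $\ct\circ\,\theta=N\circ\ct$. Since $N$ is nilpotent, the formula
$$\Psi\Bigl(\sum_j\eps^j\,\Xi_j\Bigr)=\sum_j\gamma\bigl((-N)^j\ct[\Xi_j]\bigr)$$
defines a functional on $\Omega^{d+1}(U_L)[[\eps]]$. By the definition of the Gauss--Manin connection, $[\mathrm d\xi]=\theta[\dlog t\wedge\xi]$ for every $d$-form $\xi$ on $U_L$. So $\Psi$ vanishes on the image of $\mathrm d+\eps\dlog t\wedge$.

As $\dlog t=\sum\dlog f_i(x_i)$, this image contains every product of $1$-forms in the separate variables $x_0,\dots,x_d$ in which one factor is $\nabla_\eps$-exact. Consequently
$$F_\ell=\Psi(t^{-\ell}\Omega)=\Psi\Bigl(\bigwedge_i f_i^{-\ell}\omega\Bigr)=\Psi\Bigl(\bigwedge_i R(f_i^{-\ell}\omega)\Bigr).$$
Writing $[\eps^d]$ for the coefficient of $\eps^d$, we get from Lemma \ref{monodromy} that
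\begin{equation}\label{formula}
F_\ell=\pm[\eps^d]\prod_{i=0}^dG_{f_i,\ell}=\pm q^{-d}\,[\eps'^d]\prod_{i=0}^dG_{f_i,\ell}.
\end{equation}
By Lemma \ref{onevar}, $q^dF_\ell\in W$ for $\ell<pq$. By (\ref{choice}), the series $G_{f_i,q}$ with $i\ge1$ have no constant term modulo $p$. Hence
$$q^dF_q\equiv\pm\bigl(\alpha(f_0)\beta(f_1)\cdots\beta(f_d)\bigr)^q\not\equiv0\pmod p. \qedhere$$
\end{proof}

\begin{rem}\label{scaling}
Replacing $f_0$ by $f_0/a$, with $a\in W^\times$, preserves (\ref{choice}) and does not change $R$. By (\ref{formula}), it replaces $F(t)$ by $F(at)$.
\end{rem}

\section{Two Frobenius towers. Proof of the main theorem}\label{towers}

Let $X$ be a proper semistable scheme over $\cO_K$ of relative dimension $d$. Put $\fS=W[[u]]$ with $\varphi(u)=u^p$, and let $E\in\fS$ be the Eisenstein polynomial of $\pi$. We embed $\fS$ in $S$ by $u\mapsto t$. Recall that $\varphi(E)/p$ is a unit of $S$, and that $S\subset L[[t]]$ consists of the series $\sum a_\ell t^\ell/\lfloor\ell/e\rfloor!$ with $a_\ell\in W$ tending to $0$.

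We need the following properties of log prismatic cohomology over the Breuil--Kisin prism $(\fS,(E))$ with the log structure $1\mapsto u$. They are the Hodge--Tate comparison, the description of Frobenius, and the crystalline comparison combined with base change.

\begin{pr}[\cite{ko}, \cite{ky}]\label{bk}
On the \'etale site of the $p$-adic completion of $X$ there is a complex $\cK\in D^{\ge0}$ of sheaves of $\fS$-modules, with a map $\Phi\colon\varphi^*\cK\to\cK$, such that the following holds.

{\normalfont (i)} The sheaf $\cH^j(\cK/E)$ is isomorphic to the sheaf of log $j$-forms of $X$ over $\cO_K$, and $\RG(X,\cK)$ is a perfect complex.

{\normalfont (ii)} The map $\Phi$ is the composition of an isomorphism $\varphi^*\cK\simeq L\eta_E\cK$ with the canonical map $L\eta_E\cK\to\cK$.

{\normalfont (iii)} There is a Frobenius-equivariant isomorphism $\RG(X,\cK)\otimes^L_{\fS,\varphi}S\simeq\RG(X/S)$.
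\end{pr}

Represent $\RG(X,\cK)$ by a bounded complex $M$ of finite free $\fS$-modules with fixed bases, and represent $\Phi$ by a chain map $\varphi^*M\to M$. For $n\ge0$ put
$$P_n=M\otimes_{\fS,\,\ev_\pi\varphi^{n+1}}\cO_K,\qquad Q_n=M\otimes_{\fS,\,\ev_0\varphi^{n+1}}\cO_K,\qquad \varpi_n=\pi^{p^{n+1}}.$$
By Proposition \ref{bk}(iii), $P_n$ computes $\RG_{\dR,n}(X)$ and $Q_n$ computes $\RG_{\HK,n}(X)$. The map $\Phi$ induces chain maps $\Phi_P\colon P_{n+1}\to P_n$ and $\Phi_Q\colon Q_{n+1}\to Q_n$. Since $s$ commutes with Frobenius, we have $\rho_n\Phi_Q=\Phi_P\rho_{n+1}$ on rational cohomology.

We use the bases to identify the graded modules underlying $P_n$ and $Q_n$. The two homomorphisms $\fS\to\cO_K$ that define these complexes agree modulo $\varpi_n$. So the differentials of $P_n$ and $Q_n$, and the maps $\Phi_P$ and $\Phi_Q$ into them, satisfy
\begin{equation}\label{congr}
\partial_P\equiv \partial_Q,\qquad \Phi_P\equiv\Phi_Q\pmod{\varpi_n}.
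\end{equation}

\begin{lm}\label{height}
The cokernels of $\Phi_P$ and $\Phi_Q$ on $H^i$ are killed by $p^{\min(i,d)}$. The cones of $\Phi_P$ and $\Phi_Q$ are killed by $p^d$ in the derived category of $\cO_K$.
\end{lm}

\begin{proof}
By Proposition \ref{bk}(i), $\cH^0(\cK)$ has no $E$-torsion. So we may represent $\cK$ by a complex of $E$-torsion-free sheaves in nonnegative degrees. For $j\ge0$ define a subcomplex $\cK_j$ by
$$\cK_j^a=\{y\in E^{\min(a,j)}\cK^a:\ \partial y\in E^{\min(a+1,j)}\cK^{a+1}\}.$$
Then $\cK_0=\cK$, and division by $E^{j-1}$ gives $\cK_{j-1}/\cK_j\simeq\tau^{\ge j}(\cK/E)$. This quotient is acyclic for $j>d$. Since $\cK_j$ agrees with $\eta_E\cK$ in degrees less than $j$, it follows that $\cK_d\simeq L\eta_E\cK$.

Thus the cone of $\varphi^*M\to M$ has a filtration whose graded pieces are $\RG(X,\tau^{\ge j}(\cK/E))$ for $1\le j\le d$. The sheaves of log forms are flat over $\fS/E$. So the $j$-th piece is a perfect complex over $\fS/E$ with Tor-amplitude in degrees $\ge j$. Both homomorphisms $\fS\to\cO_K$ send $E$ to $p$ times a unit. After either base change, the $j$-th piece is therefore a complex of $\cO_K/p$-modules with no cohomology in degrees less than $j$. Both claims follow.
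\end{proof}

\begin{lm}\label{approx}
There is a constant $c$ such that, for all $n$, the maps $\rho_n$ and $\rho_n^{-1}$ are induced by chain maps between $Q_n[1/p]$ and $P_n[1/p]$ whose matrices differ from the identity by matrices with entries in $\pi^{p^n-c}\cO_K$.
\end{lm}

\begin{proof}
Let $M_S=M\otimes_{\fS,\varphi}S[1/p]$, and let $M_0$ be its fiber at $t=0$, a complex of $L$-vector spaces. Lift the sections $s$, in all degrees, to a chain map $M_0\to M_S$. By (\ref{section}), the induced map $M_0\otimes_LS[1/p]\to M_S$ is a quasi-isomorphism of bounded complexes of free modules. So it has a homotopy inverse.

At $t=0$ both maps induce the identity on the cohomology of $M_0$, hence are homotopic to the identity. After changing them by homotopies we may assume that they are equal to the identity at $t=0$. Their matrices then differ from the identity by matrices with entries in $p^{-c'}I$ for some $c'$, where $I=\ker(S\to W)$. Base change along $\ev_\pi\varphi^n$ gives chain maps that induce $\rho_n$ and $\rho_n^{-1}$. It remains to note that, for $\ell\ge1$, the element $\ev_\pi\varphi^n(t^\ell/\lfloor\ell/e\rfloor!)$ has $\pi$-adic valuation at least $p^n\ell-\ell\ge p^n-1$.
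\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Put $\delta=\delta_m(h)$. Let $\Lambda$ be the image of $P_m^i$ in the vector space $P^i_m[1/p]/\partial_P P^{i-1}_m[1/p]$. This space contains $H^i(P_m)[1/p]$. An element of $P^i_m$ that represents a rational cohomology class is a cocycle. So $\Lambda\cap H^i(P_m)[1/p]$ is the image of $H^i(P_m)$, and it suffices to show that $\rho_m[y]\in\pi^{-\delta}\Lambda$ for every cocycle $y\in Q_m^i$.

Set $y_0=y$. By Lemma \ref{height} we can choose, for $n\ge1$, cocycles $y_n\in Q^i_{m+n}$ and elements $b_n\in Q^{i-1}_{m+n-1}$ with
$$\Phi_Qy_n=p^hy_{n-1}+\partial_Qb_n .$$
By (\ref{congr}), $\Phi_Py_n\equiv p^hy_{n-1}+\partial_Pb_n$ modulo $\varpi_{m+n-1}=\pi^{p^{m+n}}$. Let $w_n$ be the class of $p^{-nh}\Phi_P^n(y_n)$ in $\Lambda[1/p]$. Then $w_0\in\Lambda$ and
$$w_n-w_{n-1}\in p^{-nh}\pi^{p^{m+n}}\Lambda\subset\pi^{-\delta}\Lambda .$$
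So all $w_n$ lie in $\pi^{-\delta}\Lambda$. On the other hand, $\Phi_Q^n[y_n]=p^{nh}[y]$, and Lemma \ref{approx} gives
\begin{equation}\label{limit}
\rho_m[y]=p^{-nh}\Phi_P^n\,\rho_{m+n}[y_n]\in w_n+p^{-nh}\pi^{p^{m+n}-c}\Lambda .
\end{equation}
Taking $n$ large, we get $\rho_m[y]\in\pi^{-\delta}\Lambda$. The congruences (\ref{congr}) and the two lemmas are symmetric in $P$ and $Q$, so the same argument applies to $\rho_m^{-1}$.

(ii) A scheme is a retract of its product with a projective space, so we may assume that $i=d$. We may also assume that $\delta=\delta_m(d)>0$. Finally, we may replace $K$ by a finite unramified extension $K'$. Indeed, a strictly semistable scheme over $\cO_{K'}$ is strictly semistable over $\cO_K$, with the same cohomology and the same maps $\rho_m$.

Let $X$ be the fiber at $t=\pi$ of the family $Y$ of \S\ref{conv}. By Lemma \ref{geometry} it is projective and strictly semistable of relative dimension $d$. The base change of $(Y,Y_0)$ to $S$ is a log smooth lifting of $X$. So $\RG(X/S)$, with its connection, is the relative log de Rham cohomology of this lifting (\cite[Theorem 6.4]{ka}). In particular:
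\begin{itemize}
\item $H^d_{\HK}(X)$ maps to $H^d(Y_0,\cO)$, so $\gamma$ defines a $W$-linear map $H^d_{\HK}(X)\to W$;
\item the form $\Omega\in H^0(Y,\Omega^{d+1}_Y(\log Y_0))$ defines a class $[\Omega]\in H^d(X/S)$, hence an integral class $[\Omega]_m\in H^d_{\dR,m}(X)$;
\item the inclusions $S\subset L[[t]]$ and $Y_0\subset D$ give a horizontal map $H^d(X/S)[1/p]\to\cH$.
\end{itemize}
Compose $s$ with the last map and with $\sigma$, and write the result as $\sum s_\ell t^\ell$, where $s_\ell\colon H^d_{\HK}(X)[1/p]\to H_0$. Horizontality gives $(\ell+N)s_\ell=s_\ell N$. Both operators $N$ are nilpotent, so $s_\ell=0$ for $\ell>0$.

Using (\ref{section}), write $[\Omega]=\sum g_j\,s(y_j)$ with $g_j\in S[1/p]$ and $y_j\in H^d_{\HK}(X)$. What we have just shown implies that $\sum g_j\gamma(y_j)=F(t)$. Therefore
\begin{equation}\label{value}
(\gamma\otimes1)\bigl(\rho_m^{-1}[\Omega]_m\bigr)=\ev_\pi\varphi^m(F)=\sum_{\ell\ge0}\varphi^m(F_\ell)\,\pi^{p^m\ell}.
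\end{equation}
By Theorem \ref{period}, the terms with $\ell<p$ are integral. For $p^n\le\ell<p^{n+1}$ the $\ell$-th term has $\pi$-adic valuation at least $p^{m+n}-edn$, with equality for $\ell=p^n$. So the smallest valuation of a term is exactly $-\delta$.

It remains to exclude cancellation. Replace $f_0$ by $f_0/a$ as in Remark \ref{scaling}. Then $\pi^\delta$ times the sum (\ref{value}) reduces modulo $\pi$ to the value at $\bar a^{p^m}$ of a fixed nonzero polynomial over $k$. After enlarging $k$ we can choose $a$ so that this value is nonzero. Then (\ref{value}) has valuation $-\delta$, and $\pi^{\delta-1}\rho_m^{-1}$ is not integral.

The last assertion of the theorem follows, because $n\le p^{n-1}$ for all $n\ge1$, so that $\delta_m(d)=0$ if and only if $ed\le p^{m+1}$.
\end{proof}

\begin{rem}
Another branch of the $p$-adic logarithm replaces $\rho_m$ by $\rho_m\circ\exp(\lambda N)$ for some $\lambda\in K$. When $ed>p^{m+1}$, no choice of $\lambda$ restores integrality for all $X$. Indeed, the change inserts a factor $\exp(\lambda\eps)$ in (\ref{formula}). If $\lambda\in\cO_K$ and $q\ge p$, this factor lies in $1+p\cO_K[[\eps']]$. So the terms of (\ref{value}) with $\ell=p^n$, $n\ge1$, keep their valuations, and a general $a$ again gives a counterexample. If $\lambda\notin\cO_K$, use the Tate curve with parameter $\pi$. For it $\rho_m$ identifies the lattices, because the Gauss--Manin connection of the Tate curve over $W[[t]]$ is constant in the canonical basis, while $N$ is not divisible by $p$.
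\end{rem}

\section{A comparison of complexes in small dimension}

Theorem \ref{main} says nothing about torsion. Strictly below the threshold, the iteration of \S\ref{towers} converges on the level of complexes.

\begin{Th}\label{complexes}
Let $X$ be a proper semistable scheme over $\cO_K$ of relative dimension $d$, and assume that $ed<p^{m+1}$. Then there is a quasi-isomorphism
$$\RG_{\HK,m}(X)\iso\RG_{\dR,m}(X)$$
that induces $\rho_m$ after inverting $p$.
\end{Th}

\begin{proof}
By Lemma \ref{height}, for each $n\ge m$ there are a chain map $V\colon Q_n\to Q_{n+1}$ and a homotopy $H$ on $Q_n$ with $\Phi_QV=p^d+\partial_QH+H\partial_Q$. For a map of graded modules $g\colon Q_{n+1}\to P_{n+1}[1/p]$, define a map $Q_n\to P_n[1/p]$ by
$$\mathcal T(g)=p^{-d}\bigl(\Phi_P\,g\,V-\partial_PH-H\partial_Q\bigr).$$
By (\ref{congr}), $\mathcal T(1)-1$ has entries in $p^{-d}\varpi_n\cO_K$. Moreover,
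\begin{align*}
\mathcal T(g)-\mathcal T(g')&=p^{-d}\Phi_P(g-g')V,\\
\partial_P\mathcal T(g)-\mathcal T(g)\partial_Q&=p^{-d}\Phi_P(\partial_Pg-g\partial_Q)V .
\end{align*}
Let $g_n=\mathcal T^n(1)\colon Q_m\to P_m[1/p]$, where $1$ is the identification of $Q_{m+n}$ with $P_{m+n}$. The entries of $g_n-g_{n-1}$ have valuation at least $p^{m+n}-edn$. This number is positive for all $n\ge1$ and tends to infinity. So the $g_n$ converge to a map $g\colon Q_m\to P_m$ with $g\equiv1$ modulo $\pi$.

The entries of $\partial_Pg_n-g_n\partial_Q$ lie in $p^{-nd}\varpi_{m+n}\cO_K$ and so tend to zero. Hence $g$ is a chain map, and therefore an isomorphism of complexes. For a cocycle $y$, the element $g_n(y)$ is equal to $p^{-nd}\Phi_P^n(V^ny)$ modulo boundaries. Formula (\ref{limit}), with $d$ in place of $h$ and $y_n=V^ny$, shows that $g$ induces $\rho_m$.
\end{proof}

\begin{rem}
In particular, $H^i_{\HK}(X)\otimes_W\cO_K\simeq H^i_{\dR}(X)$ for all $i$ when $ed<p$. The quasi-isomorphism of Theorem \ref{complexes} depends on choices, and we do not claim that it is functorial.
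\end{rem}

\section{Multiplicative comparisons and unipotent connections}

The complexes $\RG_{\HK,m}(X)$ and $\RG_{\dR,m}(X)$ are defined, using $p$-completed tensor products, for every quasi-compact separated log smooth scheme $X$ of Cartier type over $\cO_K$. They are $E_\infty$-algebras over $\cO_K$, functorially in $X$. An equivalence of algebras would compare iterated integrals of every length. So polylogarithmic denominators obstruct it already for curves.

Let $X$ be the affine line $\Spec\cO_K[x]$ with the log structure $\mathbb N^2\to\cO_K[x]$, $(a,b)\mapsto\pi^ax^b$. It is log smooth of Cartier type, and it has two sections $\iota_1,\iota_2$ given by $x=\pi$ and $x=\pi^2$.

\begin{Th}\label{nomult}
For no $m\ge0$ is there an equivalence of $E_1$-algebras over $\cO_K$
$$\RG_{\HK,m}(X)\simeq\RG_{\dR,m}(X)$$
that commutes, up to homotopies of algebra maps, with both augmentations $\iota_1^*$ and $\iota_2^*$. In particular, $\RG_{\HK,m}$ and $\RG_{\dR,m}$ are not equivalent as functors to $E_\infty$-algebras.
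\end{Th}

\begin{proof}
The scheme $X$ lifts to the log affine line over $S$, and $\iota_j$ lifts to the section $x=t^j$. So both sides are represented by the DG algebra
$$A=\bigl(\cO_K\langle x\rangle\to\cO_K\langle x\rangle\dlog x\bigr),$$
where $\cO_K\langle x\rangle$ is the $p$-completed polynomial ring. For $y\in\cO_K$ let $\chi_y\colon A\to\cO_K$ be the evaluation at $x=y$. On the Hyodo--Kato side both augmentations are equal to $\chi_0$. On the de Rham side $\iota_j^*=\chi_{y_j}$ with $y_j=\pi^{jp^m}$. If the equivalence existed, then $\chi_{y_1}$ and $\chi_{y_2}$ would be homotopic algebra maps. The derived base changes of any $A$-module along them would then be quasi-isomorphic. We construct a module for which they are not.

Let $n=2p^{m+1}$. Let $\cE$ be the free $\cO_K\langle x\rangle$-module with basis $e_0,\dots,e_n$ and with the log connection whose operator $\theta=\nabla_{x\partial_x}$ is given by
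$$\theta e_0=-x^pe_1,\qquad \theta e_a=-e_{a+1}\quad(1\le a<n),\qquad\theta e_n=0 .$$
The section
$$w=p^ne_0+x^p\sum_{a=1}^np^{n-a}e_a$$
is horizontal: for $1\le a\le n$ the coefficient of $e_a$ in $\theta w$ is $x^p(p^{n-a+1}-p^{n-a+1})=0$. So $w$ defines a map of DG modules from $A$ to the log de Rham complex of $\cE$. Let $Z$ be its cone.

Since $\cE$ is unipotent, $Z$ has a finite filtration whose graded pieces are free DG modules. Its derived base change along $\chi_y$ is therefore the complex $\cO_K\to\cO_K^{n+1}$ given by the vector $w(y)$. The torsion in the cokernel is $\cO_K/(p^n,y^p)$. It has length $p^{m+1}$ for $y=y_1$ and length $2p^{m+1}$ for $y=y_2$. This is a contradiction.
\end{proof}

\begin{rem}
The same formulas with $t$ in place of $x$ define a unipotent log crystal over $S$, together with a horizontal section. The cokernels of this section at $\ev_0\varphi^m$ and at $\ev_\pi\varphi^m$ are not isomorphic. So there is no integral comparison that is natural in the coefficient crystal, even for unipotent crystals on $X=\Spec\cO_K$ and for arbitrarily large $m$. For the rational theory with coefficients see \cite{og}.
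\end{rem}

\end{document}
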